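# FRONT SELECTION IN DISCRETE ELASTIC EXCITABLE MEDIA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Burridge–Knopoff chain with cubic creep–slip friction is an elastic excitable medium. Its continuum theory selects velocities for only a limited number of pulses, all supersonic. Here we prove that the chain itself, at small block spacing $h$, carries exact pulse trains beyond this limit. Their velocity is the speed of sound plus a correction $O(h^{2/3})$ fixed by a third-order front equation, and the shortest trains are subsonic. The same construction gives solitary pulses. A discrete set of parameter values is excluded, and stability is not addressed.

## 1. Introduction

A chain of elastically coupled blocks dragged over a rough surface is the standard model of a geological fault [Burridge & Knopoff, 1967]. When the friction is viscous at low and high velocities and weakening in between, each block is a van der Pol–FitzHugh–Nagumo element, and the chain is an excitable medium with elastic coupling [Cartwright *et al.*, 1997].

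Cartwright *et al.* [1999] studied its fronts in the continuum limit. They reduced the travelling waves to the van der Pol equation and obtained the approximate velocity $v=S/(nk\gamma)$ for $n$ pulses on a ring of length $S$. As these waves are supersonic, $n$ is bounded. Their simulations nevertheless produced further trains, with sharp edges and velocities near that of sound. They attributed these to discreteness, but had no theory for them.

Discreteness is known to select velocities for other friction laws. For velocity weakening friction, marginal stability arguments give a correction to the speed of sound proportional to the power $2/3$ of the block spacing [Langer & Tang, 1991; Myers & Langer, 1993]. Muratov [1999] treated Coulomb friction. The closest work is that of Morales *et al.* [2017, 2018], who constructed fronts and solitary waves for piecewise linear friction. For smooth friction they found solitary waves numerically, and connected their shock-like profiles at strong coupling with weak solutions of the continuum equation. We know of no existence proof for such near-sonic waves with the cubic law.

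Here we give one, for both trains and solitary pulses, and find the rule that replaces the continuum velocity selection.

## 2. The Model

With block spacing $h$, the equations of motion are

$$\ddot\chi_j=\frac{c^2}{h^2}(\chi_{j+1}-2\chi_j+\chi_{j-1})-(\chi_j-\nu t)-\gamma\phi(\dot\chi_j),\qquad \phi(\psi)=\frac{\psi^3}{3}-\psi. \tag{1}$$

Here $c>0$ is the speed of sound, $\gamma>0$ the strength of the friction, and $\nu$ the pulling velocity. The model is symmetric under $(\chi,\nu)\to(-\chi,-\nu)$. For $|q|<2/3$ we denote the roots of $\phi(\psi)=q$ by $\psi_-(q)<\psi_0(q)<\psi_+(q)$.

A travelling wave is a solution $\chi_j=\nu t-\gamma q(\xi)$ with $\xi=jh+vt$. The load $q$ and the block velocity $\psi$ then satisfy

$$\frac{1}{\gamma v}(v^2-c^2K_h)\psi_\xi+\phi(\psi)=q,\qquad \gamma v\,q_\xi=\nu-\psi, \tag{2}$$

where $K_h$ is the Fourier multiplier $\operatorname{sinc}^2(\omega h/2)$ and $\operatorname{sinc}y=\sin y/y$. Conversely, a continuous solution of Eq. (2) in the sense of distributions gives a classical solution of Eq. (1), because $K_h\psi_\xi$ is a second difference of $q$. A wave with one pulse per wavelength $\Lambda$ is an $n$-pulse train on a ring of $N$ blocks when $S=Nh=n\Lambda$.

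## 3. Front Dynamics

For $h=0$ and $v>c$, Eq. (2) rescales to the van der Pol equation

$$\psi''+\mu(\psi^2-1)\psi'+\psi=\nu,\qquad \mu=\gamma/\sqrt{1-c^2/v^2}.$$

We use two known facts about it for $|\nu|<1$. It has exactly one nonconstant periodic orbit, which is hyperbolic [Lins *et al.*, 1977; Llibre & Zhang, 2017]. The period satisfies $T(\mu)/\mu\to k=3+(\nu^2-1)\ln[(4-\nu^2)/(1-\nu^2)]$ as $\mu\to\infty$ [Feingold *et al.*, 1988]. Hence the wavelength $\mathcal L(v)=\gamma vT(\mu)/\mu$ is analytic on $(c,\infty)$, with limits $\gamma ck$ and $\infty$ at the two ends. Its infimum is positive, which is why $n$ is bounded.

For $h=0$ and $v=c$, Eq. (2) becomes $q=\phi(\psi)$, $dq/d\tau=\nu-\psi$, with $\tau=\xi/(\gamma c)$. A *sonic wave with levels* $(a_1,a_2)$ jumps from $\psi_-$ to $\psi_+$ at $q=a_1$. It follows $\psi_+(q)$ down to $q=-a_2$, jumps back, and returns along $\psi_-(q)$. Its period in $\tau$ is

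$$P(a_1,a_2)=\int_{-a_2}^{a_1}\left[\frac1{\psi_+(q)-\nu}+\frac1{\nu-\psi_-(q)}\right]dq .$$

Put $a_\nu=2/3$ for $|\nu|\le1$, and $a_\nu=|\phi(\nu)|$ for $1<|\nu|<\sqrt3$. For $0<a<a_\nu$,

$$P(a):=P(a,a)=\psi_+(a)^2-\psi_+(-a)^2+(\nu^2-1)\ln\frac{\psi_+(a)^2-\nu^2}{\psi_+(-a)^2-\nu^2}. \tag{3}$$

This increases from $0$ to $k$ if $|\nu|<1$, and from $0$ to $\infty$ if $|\nu|>1$. For $-\sqrt3<\nu<-1$ there are also solitary sonic waves. They have $a_1=a_\nu$, and they leave and asymptotically regain the steady state $(\psi,q)=(\nu,a_\nu)$.

In the chain the jumps will be smoothed over a width $\ell$, where

$$\kappa=(12\gamma h/c)^{1/3},\qquad \ell=h/\kappa .$$

Their shape will be a *front*, that is, a solution of

$$f'''-\delta f'=\phi(f)-a,\qquad f(\pm\infty)=\psi_\pm(a). \tag{4}$$

We say that waves of the chain *tend to a sonic wave with front* $f$ if two conditions hold as $h\to0$. First, $\psi$ converges to the sonic wave locally uniformly away from the jumps. Second, $\psi(\xi_h^\pm+\ell z)\to\pm f(z)$ locally uniformly in $z$, for points $\xi_h^\pm$ tending to the upward and downward jumps.

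**Theorem.** *There is a set $\mathcal E\subset(0,2/3)$, independent of $\gamma,c,\nu$ and accumulating at most at $2/3$, with the following properties. For each $a\in(0,2/3)\setminus\mathcal E$, Eq. (4) has a front $f_a$ with $\delta=\delta(a)\in(-0.82,2.52)$. It approaches $\psi_+(a)$ in damped oscillations, and $\delta(a)$ is negative for $a$ near $0$ and positive for $a$ near $2/3$. For fixed $\gamma,c,\nu$ and $\Lambda$, and all sufficiently small $h$, Eq. (1) has the following travelling waves.*

1. *If $|\nu|<1$ and $\Lambda>\gamma ck$, there is a train of wavelength $\Lambda$. As $h\to0$ it tends uniformly to a van der Pol wave, and $v\to v_0>c$ with $\mathcal L(v_0)=\Lambda$.*

2. *If $|\nu|<\sqrt3$ and $\Lambda=\gamma cP(a)$ with $a\in(0,a_\nu)\setminus\mathcal E$, there is a train of wavelength $\Lambda$. It tends to the sonic wave of levels $(a,a)$ with front $f_a$, and*
$$\frac vc=1+\frac{\delta(a)+o(1)}{24}\left(\frac{12\gamma h}{c}\right)^{2/3}. \tag{5}$$

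3. *If $-\sqrt3<\nu<-1$ and $a=a_\nu\notin\mathcal E$, there is a solitary pulse. It tends to the solitary sonic wave of levels $(a,a)$ with front $f_a$, and Eq. (5) holds.*

We dispose of the first case, then solve Eq. (4), and finally assemble its fronts into waves of the chain.

### 3.1. Long waves

Choose an isolated zero $v_0$ at which the analytic function $\mathcal L-\Lambda$ changes sign. For $v$ near $v_0$, seek solutions of Eq. (2) of unknown period $L$, rescaled to lie in $H^1(\mathbb R/\mathbb Z)$. They are fixed points of

$$\psi=\Big[1+\frac{v^2-c^2K_h}{\gamma v}\partial_\xi\Big]^{-1}(\psi-\phi(\psi)+q),\qquad q=[1+\gamma v\partial_\xi]^{-1}(q+\nu-\psi).$$

On the $j$th Fourier mode, both multipliers and their $L$-derivatives are $O(1/|j|)$, uniformly in $h\ge0$. They are therefore continuous in operator norm down to $h=0$.

Add a phase condition. By hyperbolicity, the derivative with respect to $(\psi,q,L)$ is invertible at $h=0$. The implicit function theorem gives solutions with a continuous period $L(h,v)$, where $L(0,v)=\mathcal L(v)$. The intermediate value theorem gives $v_h\to v_0$ with $L(h,v_h)=\Lambda$. This proves case 1.

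### 3.2. Existence of the fronts

Let $0\le a<2/3$ and $\Delta=\psi_+(a)-\psi_-(a)$, so that $\Delta^2/3=4-\psi_0(a)^2\in(3,4]$. Put $f=\psi_-(a)+\Delta x$ and rescale the independent variable to $t=(\Delta^2/3)^{1/3}z$. Equation (4) becomes

$$x'''+bx'=g(x):=x(x-\alpha)(x-1),\qquad b=-\delta(\Delta^2/3)^{-2/3}. \tag{6}$$

Here $\alpha$ decreases from $1/2$ to $0$ as $a$ increases from $0$ to $2/3$. Write $d=1-\alpha$, $y=x'$ and $w=x-1$.

The equilibria $0$ and $1$ are hyperbolic, each with one unstable direction. Their unstable eigenvalues $\lambda_0\le\lambda_1$ satisfy $\lambda_0^3+b\lambda_0=\alpha$ and $\lambda_1^3+b\lambda_1=d$. We follow the orbit that leaves $0$ with $x>0$, for parameters in

$$\Omega=\{(a,\delta):\ 0\le a<2/3,\ -1\le b\le b_+\},\qquad b_+=\tfrac34(4\alpha/7)^{2/3}<\tfrac13 .$$

In $\Omega$ we have $-0.82<\delta<2.52$. For $0\le b\le b_+$ we have $b\le\frac34\lambda_0^2$ and $\alpha\le\frac74\lambda_0^3$, with equality at $b=b_+$.

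We use three functions, the first of which is classical for linear third-order equations [Lazer, 1966]. With $G(x)=\int_0^xg$, they are

$$\begin{aligned}
Q&=wx''-\tfrac12y^2+\tfrac12bw^2, & Q'&=wg,\\
H&=yx''-G(x), & H'&=x''^2-by^2,\\
\Sigma&=x''+\lambda_1y+(\lambda_1^2+b)w,\qquad & \Sigma'&=\lambda_1\Sigma+w^2(x+d).
\end{aligned}$$

While $x\ge\alpha$, both $Q$ and $e^{-\lambda_1t}\Sigma$ are nondecreasing. Also $Q\le0$ wherever $w=0$. During the initial rise, $p=y^2/2$ is a function of $x$, with

$$p_x=x'',\qquad p_{xx}=g/y-b,\qquad p(0)=p_x(0)=0. \tag{7}$$

**The rise to $\alpha$.** If $b\le0$, Eq. (7) shows that $x$ reaches $\alpha$ with $y>0$. Now let $0\le b\le b_+$. The function $\rho=\lambda_0x-y$ satisfies

$$\rho''+\lambda_0\rho'+(\lambda_0^2+b)\rho=x^2(1+\alpha-x).$$

This is a damped oscillator, at rest at $t=-\infty$, whose forcing increases while $x$ rises in $(0,\alpha]$. Its step response is nonnegative, so $y\le\lambda_0x$. Insert this in Eq. (7), integrate twice, and put $x=\alpha u$:

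$$\frac{y^2}{\lambda_0^2x^2}\ge1-\frac{\alpha}{\lambda_0^3}\Big(\frac{(1+\alpha)u}{3}-\frac{\alpha u^2}{6}\Big)\ge1-\frac74\Big(\frac u2-\frac{u^2}{12}\Big)\ge\Big(1-\frac u2\Big)^2. \tag{8}$$

Thus throughout $\Omega$ the orbit crosses $\alpha$ transversally, at a first time $t_\alpha$.

For $b\ge0$, Eq. (8) also gives

$$\int_0^\alpha(1-x)\frac gy\,dx\le\frac{5\alpha}{24\lambda_0},\qquad \int_0^\alpha(1-2x)\frac gy\,dx\le\frac{\alpha}{6\lambda_0}. \tag{9}$$

To see this, let $W=(1-u)/(1-u/2)$. The two integrals are at most $\alpha/\lambda_0$ times

$$\int_0^1W\,\alpha(1-\alpha u)^2\,du\qquad\text{and}\qquad\int_0^1W\,\alpha(1-\alpha u)(1-2\alpha u)\,du .$$

The $\alpha$-derivatives of the factors multiplying $W$ are at least $1-2u$ and $1-3u+\frac32u^2$. These are decreasing with mean zero on $[0,1]$, and $W$ is positive and decreasing. So both expressions increase with $\alpha$, and at $\alpha=1/2$ they equal $5/24$ and $1/6$.

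Since $Q(-\infty)=b/2$ and $\alpha/\lambda_0=\lambda_0^2+b$, it follows that

$$Q(t_\alpha)\ge(7b-5\lambda_0^2)/24\qquad(b\ge0). \tag{10}$$

**The shooting sets.** Define two subsets of $\Omega$:

- $\mathcal U$: for some $t>t_\alpha$ we have $x>\alpha$ on $(t_\alpha,t]$, $w(t)>0$ and $Q(t)>0$.
- $\mathcal D$: for some $t>t_\alpha$, either $x(t)<\alpha$, or $w(t)<0$ and $Q(t)>0$.

Both sets are open in $\Omega$. They are disjoint, because once $Q>0$, the sign of $w$ cannot change while $x\ge\alpha$. Let $\mathcal Z$ be the remaining closed set. We show that each point of $\mathcal Z$ gives a front.

**In $\mathcal Z$ the orbit never returns to $\alpha$.** Suppose it returns at $t_*>t_\alpha$. Since $x\ge\alpha$ after $t_\alpha$, we have $y(t_*)=0$. For $b\le0$ this is impossible, because $H$ increases from $0$ while $H(t_*)=-G(\alpha)<0$.

Let $b>0$. Wherever $t>t_\alpha$ and $m=-w>0$, we have $Q\le0$, and hence

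$$(\sqrt m)''=\frac{Q}{2m^{3/2}}-\frac b4\sqrt m<0. \tag{11}$$

So $x$ first rises monotonically to $1$, arriving at a time $t_1$ with speed $Y$. Moreover $t_*$ lies in a later interval on which $m$ rises monotonically from $0$ to $d$ and then falls monotonically to $0$. On that interval $-Y^2/2\le Q\le0$. We derive incompatible lower and upper bounds on $Y$.

On either half of the interval, regard $p=y^2/2$ as a function of $m$. Then

$$(p/m)_m=\frac{Q}{m^2}-\frac b2\ge-\frac{Y^2}{2m^2}-\frac b2,\qquad p(d)=0 .$$

Integration gives $y^2\le(1-m/d)(Y^2+bd^2)$. The increase of $Q$ over the two halves is at most $Y^2/2$, so

$$\frac{Y^2}{2}\ge\frac{2d^4}{\sqrt{Y^2+bd^2}}\int_0^1u^2\sqrt{1-u}\,(1-du)\,du=\frac{32\,d^4(1-2d/3)}{105\sqrt{Y^2+bd^2}} .$$

Since $d(1-2d/3)\ge1/3$, we obtain $Y^2\sqrt{Y^2+bd^2}\ge\frac{64}{315}d^3>0.2\,d^3$. If $Y\le d/2$, the left side would be at most $\frac14\sqrt{7/12}\,d^3<0.2\,d^3$. Therefore

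$$Y>d/2\ge1/4. \tag{12}$$

Next, $\Sigma(t_*)<0$. Otherwise $x''(t_*)\ge(\lambda_1^2+b)d$, which gives $Q(t_*)\le-d^2\lambda_1^2\le-\lambda_0^2/4$, contrary to Eq. (10). Hence $\Sigma(t_1)<0$, that is, $-x''(t_1)>\lambda_1Y$. Computing $Y^2=2p(1)$ and $x''(t_1)=p_x(1)$ from Eq. (7), we find

$$Y^2+\lambda_1Y<Y^2-x''(t_1)=\int_0^1(1-2x)\frac gy\,dx. \tag{13}$$

We split this integral into three parts.

- By Eq. (9), $(0,\alpha)$ contributes at most $\frac16(7/16)^{1/3}<0.13$.
- On $(\alpha,1/2)$ the integrand is negative.
- On $(\alpha,1)$ the function $p$ is concave, so $y\ge Y(x-\alpha)/d>(x-\alpha)/2$. Thus $(1/2,1)$ contributes at most $\int_{1/2}^12x(1-x)(2x-1)\,dx=1/16$.

The right side of Eq. (13) is therefore below $0.2$. But $d\ge1/2$ and $b<1/3$ imply $\lambda_1>0.6$, so by Eq. (12) the left side exceeds $0.21$. This contradiction proves the claim.

**Convergence.** In $\mathcal Z$ we now have $x>\alpha$, and hence $Q\le0$, for all $t>t_\alpha$. Thus $\int wg\,dt<\infty$. For $x\ge\alpha$ we have $|g|+|w|\le5+2wg$, so $g$ and $w$ have uniformly bounded integrals over unit intervals. Reading Eq. (6) as the linear equation $w'''+bw'=g$ shows that the orbit is global and that $w,w',w''$ are bounded.

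On the limit set $Q$ is constant, so $wg=0$ there, and the orbit converges to $\alpha$ or to $1$. The limit $\alpha$ would give $Q\to bd^2/2>0$ if $b>0$, and $H\to-G(\alpha)<0$ if $b\le0$. Both are impossible, so the orbit is a front. Its approach to $1$ is oscillatory, because the discriminant $-4b^3-27d^2$ is negative.

**The edges of $\Omega$.** At $b=b_+$, Eq. (10) gives $Q(t_\alpha)\ge\lambda_0^2/96>0$. This edge lies in $\mathcal D$.

At $b=-1$ we have $p_{xx}\ge1$ outside $(\alpha,1)$. Inside it, as long as $y\ge x/2$, we have $|g|/y\le d^2/2\le1/2$. Hence $p_{xx}\ge1/2$ and $y\ge x/\sqrt2$ throughout. The orbit increases without bound, with $Q<0$ between $\alpha$ and $1$. It belongs to neither $\mathcal Z$ nor $\mathcal D$, so this edge lies in $\mathcal U$.

By connectedness, *every $a\in[0,2/3)$ admits a front*.

**The sign of $\delta$.** At $a=0$ we have $G(1)=0$, so $H$ vanishes at both ends of a front. This forces $b>0$. Since $\mathcal Z$ is closed, $\delta<0$ on $\mathcal Z$ for small $a$.

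Next take a point of $\mathcal Z$ with $b\ge0$. By the concavity of $\sqrt m$ in Eq. (11), $x$ rises monotonically to $1$. Equations (7) and (8) give $p_{xx}\le\alpha/\lambda_0<1$, so $y\le1$ during this rise. Then Eq. (10) and $Q\le0$ imply

$$\tfrac5{24}\alpha^{2/3}\ge\tfrac5{24}\lambda_0^2\ge\int_\alpha^1wg\,dx .$$

The right side tends to $1/30$ as $\alpha\to0$, so this fails for small $\alpha$. Hence $\delta>0$ on $\mathcal Z$ for $a$ near $2/3$.

### 3.3. Dependence on the level

Take a point of $\mathcal Z$, with front $f$. The operator $\mathcal M=-\partial^3+\delta\partial+\phi'(f)$ acts from $C_b^3(\mathbb R)$ to $C_b(\mathbb R)$. Its limits at $\pm\infty$ are hyperbolic with equal unstable dimensions, so it is Fredholm of index zero [Palmer, 1984]. That dimension is one, so its kernel is spanned by $f'$.

Choose smooth compactly supported functions $e$, outside the range of $\mathcal M$, and $\varphi$, with $\int\varphi f'\ne0$. For nearby $(a,\delta)$, the implicit function theorem gives a function $f_{a,\delta}$ close to $f$ and a number $\beta(a,\delta)$, both analytic in the parameters, such that

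$$-f_{a,\delta}'''+\delta f_{a,\delta}'+\phi(f_{a,\delta})-a=\beta e,\qquad\int\varphi\,(f_{a,\delta}-f)=0. \tag{14}$$

The linearization of Eq. (14) in $(f_{a,\delta},\beta)$ remains invertible. By hyperbolicity, $f_{a,\delta}$ tends to $\psi_\pm(a)$ at a uniform exponential rate.

To the left of the support of $e$, the function $f_{a,\delta}$ coincides with the shooting orbit. To the right, it lies on the stable manifold of $\psi_+(a)$. On bounded intervals the two differ by $\beta(u+o(1))$, where $\mathcal Mu=e$ and $u=0$ near $-\infty$. This $u$ is unbounded, so it is transverse to the stable manifold. The sign of $\beta$ therefore decides along which unstable branch the shooting orbit leaves $x=1$. On both branches $Q>0$, and $w$ has opposite signs. Changing the sign of $e$ if necessary, we have locally

$$\mathcal U=\{\beta>0\},\qquad\mathcal D=\{\beta<0\},\qquad\mathcal Z=\{\beta=0\}.$$

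The set $\mathcal Z$ contains no segment on which $a$ or $\delta$ is constant. Indeed, by analyticity and closedness such a segment would continue as far as $\Omega$ allows. It cannot reach the edges $b=-1$ and $b=b_+$, so it would have constant $\delta$ and cover all $0\le a<2/3$. That contradicts the signs found above.

Call a point of $\mathcal Z$ *regular* if $\mathcal Z$ is locally an analytic graph $\delta=\delta_*(a)$ with $\delta_*'\ne0$. Near each of its points, $\mathcal Z$ is a finite union of Puiseux arcs, on which neither coordinate is constant. The nonregular points are therefore isolated. Let $\mathcal E$ be the set of their positive $a$-coordinates. By compactness it can accumulate only at $2/3$.

For $a\notin\mathcal E$, the segment of $\Omega$ over $a$ meets $\mathcal Z$ in finitely many points, all regular. At one of these it passes from $\mathcal D$ to $\mathcal U$ as $\delta$ increases. This point defines $\delta(a)$ and $f_a$. In its neighbourhood,

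$$\operatorname{sgn}\beta(a',\delta)=\operatorname{sgn}\big(\delta-\delta_*(a')\big),\qquad\delta_*'\ne0. \tag{15}$$

### 3.4. From fronts to waves of the chain

We treat cases 2 and 3 together. The Fourier treatment of the lattice follows an idea of Friesecke & Pego [1999]. Joining fronts by slow arcs is the usual construction for excitable media, carried out for diffusive lattices by Hupkes & Sandstede [2010] and for nonlocal coupling by Faye & Scheel [2015].

Put

$$z=\xi/\ell,\qquad v^2=c^2(1+\delta\kappa^2/12),\qquad\sigma=c/v,\qquad\epsilon=\kappa^2/(12\gamma^2),$$

so that $\tau=\epsilon z$. Equation (2) becomes, exactly,

$$\sigma(\delta+M_\kappa)\psi'+\phi(\psi)=q,\qquad q'=\epsilon\sigma(\nu-\psi), \tag{16}$$

where $M_\kappa(\omega)=12\kappa^{-2}[1-\operatorname{sinc}^2(\kappa\omega/2)]$.

Let $\Gamma_\kappa$ be the convolution kernel with transform $\hat\Gamma_\kappa=[1+i\sigma\omega(\delta+M_\kappa)]^{-1}$. The symbol $M_\kappa$ is comparable to $\min(\omega^2,\kappa^{-2})$, and $|(\omega M_\kappa)'|\le CM_\kappa$. For small $\kappa$ and bounded $\delta$ it follows that

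$$|\hat\Gamma_\kappa|\le\frac{C}{(1+|\omega|)(1+M_\kappa)},\qquad|\hat\Gamma_\kappa'|\le\frac{C}{1+|\omega|}.$$

As $\kappa\to0$ we have $M_\kappa\to\omega^2$, and dominated convergence gives $\hat\Gamma_\kappa\to\hat\Gamma_0$ in $H^1$. Hence $\Gamma_\kappa\to\Gamma_0$ in $L^1$, uniformly in $\delta$, where $\Gamma_0$ is the Green function of $1+\delta\partial-\partial^3$. Thus convolution with $\Gamma_\kappa$ makes bounded sequences equicontinuous and commutes with bounded, locally uniform limits.

**An approximate wave.** For $s$ near $a$, choose levels $a_1(s),a_2(s)$ as follows. In case 2, let $a_1=s$ and determine $a_2$ from $P(a_1,a_2)=P(a)$, so that $a_2'<0$. In case 3, let $a_1=a$ and $a_2=s$. In both cases $a_1'\ne a_2'$, and $a_1=a_2=a$ at $s=a$. Let $(s,\delta)$ range over a small closed rectangle centred at $(a,\delta(a))$.

Let $(\bar\psi,\bar q)(\tau)$ be the sonic wave with these levels, with jumps at $z=0$ and $z=z_2$. Along it, $\phi'(\bar\psi)$ lies between two positive constants. Let $\tilde f_i$ be $f_{a_i,\delta}$ minus the step function equal to $\psi_\pm(a_i)$ for $\pm z>0$. Define

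$$\psi^0=\bar\psi(\epsilon z)+\tilde f_1(z)-\tilde f_2(z-z_2),\qquad q^0=\bar q(\epsilon z),\qquad\beta_i^0=\beta(a_i,\delta).$$

The jumps cancel, so $\psi^0$ is continuous. Put $e_1=e(z)$, $e_2=-e(z-z_2)$, $\varphi_1=\varphi(z)$ and $\varphi_2=\varphi(z-z_2)$. In case 2, all localized functions are summed over the period $P(a)/\epsilon$.

With the kernel $R(z)=\epsilon e^{-\epsilon z}\mathbf 1_{z>0}$, consider

$$\begin{gathered}
\psi=\Gamma_\kappa*\big(\psi-\phi(\psi)+q+\beta_1e_1+\beta_2e_2\big),\\
q=R*\big(q+\sigma(\nu-\psi)\big),\qquad\int\varphi_i(\psi-\psi^0)=0\quad(i=1,2).
\end{gathered} \tag{17}$$

When $\beta_1=\beta_2=0$, a solution of Eq. (17) solves Eq. (16). We seek $\psi-\psi^0$ and $q-q^0$ among continuous functions with the supremum norm. They are to be periodic in case 2, where the integrals run over one period, and to vanish at infinity in case 3.

The residual of $(\psi^0,q^0,\beta_i^0)$ in Eq. (17) tends to zero uniformly as $\kappa\to0$. For the first equation, take any sequence of parameters and translates of $(\psi^0,q^0)$. A subsequence converges locally either to constants with $q=\phi(\psi)$ or to a translate of $\pm(f_{a_i,\delta},a_i)$. By Eq. (14), each such limit solves the limiting equation. The second equation has residual $O(\epsilon)$, since $\sigma-1=O(\epsilon)$ and the $\tilde f_i$ are integrable.

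**Uniform invertibility.** The linearization $\mathcal A$ of Eq. (17) sends $(u,r,\eta_1,\eta_2)$ to

$$\Big(u-\Gamma_\kappa*\big[(1-\phi'(\psi^0))u+r+\eta_1e_1+\eta_2e_2\big],\ \ r-R*(r-\sigma u),\ \ \textstyle\int\varphi_1u,\ \ \int\varphi_2u\Big).$$

In case 2 it is a compact perturbation of the identity. In case 3 it is a compact perturbation of the operator given by the linearization about the steady state on $(u,r)$ and the identity on $(\eta_1,\eta_2)$. The symbol of that linearization has determinant

$$\hat\Gamma_\kappa\hat R\,\Big[\sigma+\frac{i\omega}{\epsilon}\big(\phi'(\nu)+i\sigma\omega(\delta+M_\kappa)\big)\Big].$$

This never vanishes, since $\phi'(\nu)>0$, and it tends to $1$ at infinity. Wiener's lemma makes that operator invertible. In both cases $\mathcal A$ therefore has index zero, and it suffices to bound it below uniformly.

Suppose instead that along a sequence $\kappa\to0$ there are unit vectors $(u,r,\eta_1,\eta_2)$ whose images tend to zero. We may assume that $(s,\delta)$ and the $\eta_i$ converge. Changing $u$ and $r$ by $o(1)$, we may also assume that $u$ is equicontinuous in $z$ and that $dr/d\tau=-u+o(1)$.

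Consider translates centred at distance at least $\epsilon^{-1/2}$ from all the jumps. Their local limits solve

$$-u'''+\delta u'+\phi'(\bar\psi)u=r$$

with $\bar\psi$ and $r$ constant. The only bounded solution is $u=r/\phi'(\bar\psi)$. Hence

$$\frac{dr}{d\tau}=-\frac{r}{\phi'(\bar\psi)}+o(1),$$

except on $\tau$-intervals of length $2\epsilon^{1/2}$ around the jumps, where the error is bounded. Since $1/\phi'(\bar\psi)$ is bounded below by a positive constant, integration from $\tau=-\infty$ gives $\|r\|_\infty\to0$.

Now every local limit of $u$ at unbounded distance from the jumps is zero. At bounded distance from a jump, the local limit solves the homogeneous linearization of Eq. (14), including its phase condition. So it also vanishes, and $\eta_i\to0$. This contradicts the normalization. Thus $\mathcal A^{-1}$ is bounded uniformly for small $\kappa$.

**Selection.** The nonlinear remainder in Eq. (17) is uniformly quadratic. The contraction mapping theorem gives a solution $(\psi,q,\beta_1^\kappa,\beta_2^\kappa)$, continuous in $(s,\delta)$, whose distance from $(\psi^0,q^0,\beta_1^0,\beta_2^0)$ tends to zero uniformly. In particular,

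$$(\beta_1^\kappa,\beta_2^\kappa)\to\big(\beta(a_1(s),\delta),\ \beta(a_2(s),\delta)\big)$$

uniformly on the rectangle. By Eq. (15), the limit has componentwise the same signs as

$$\big(\delta-\delta_*(a_1(s)),\ \delta-\delta_*(a_2(s))\big).$$

This map vanishes only at the centre, where its Jacobian is $\pm\delta_*'\,(a_1'-a_2')\ne0$. A linear homotopy shows that the limit has Brouwer degree $\pm1$.

For every small $\kappa$ there is therefore a point $(s_h,\delta_h)$ with $\beta_1^\kappa=\beta_2^\kappa=0$, and these points tend to $(a,\delta(a))$. Each gives an exact wave of the chain, uniformly close to $(\psi^0,q^0)$. Its velocity is $v=c(1+\delta_h\kappa^2/12)^{1/2}$, which is Eq. (5). This completes the proof. ∎

## 4. Discussion

The bound on the number of pulses belongs to the smooth continuum waves and does not apply to the chain. Let $|\nu|<\sqrt3$ and $|\nu|\ne1$. The excluded wavelengths do not accumulate at zero. On any ring, then, all but finitely many values of $n$ are realized once $N$ is large enough, depending on $n$. If $S$ avoids a countable set, every $n$ is realized.

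For short waves the quantization condition is $\gamma cP(a)=S/n$. It fixes the load at which the blocks jump, and Eq. (5) then fixes the velocity. At a given wavelength the continuum equation allows a one-parameter family of levels $(a_1,a_2)$. In our construction the chain selects $a_1=a_2$, because both fronts must travel at the same speed. Trains with many pulses have small $a$ and are subsonic. Each front spans of order $h^{-1/3}$ blocks, and its overshoot does not vanish as $h\to0$. Case 3 proves, for the cubic law, the existence of shock-like solitary waves of the kind computed by Morales *et al.* [2018].

For the parameters of Cartwright *et al.* [1999], namely $\gamma=3$, $\nu=-0.9$, $c=1$ and $S=60$, we have $\gamma ck\approx7.39$. Smooth supersonic trains therefore exist for every $n\le8$, although those authors estimated a maximum of four. Their discretization has $\kappa\approx1.3$, which is not small, so the theorem does not identify the six-pulse train that they observed.

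We have not shown that $\mathcal E$ is empty, that $\delta(a)$ is unique, or that the waves are stable. Which of them attract given initial conditions remains open.
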